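\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}

\usepackage[margin=1in]{geometry}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{cite,microtype,tikz,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\dehn}{\mathcal{D}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}

\title{Dissection into Few Rectangles by Moving Strips}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Eppstein's theorem that the fewest rectangles obtainable from an orthogonal polygon, by axis-parallel cuts and translations, is the rank of its Dehn invariant, and that an optimal family of rectangles can be found in polynomial time. The proof has one geometric step: whenever the widths or the heights of some rectangles are linearly dependent over the rationals, moving strips between them eliminates a rectangle. This step replaces both the realizability lemma and the completeness theorem on which the original proof rests.
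\end{abstract}

\section{Introduction}

Any polygon with horizontal and vertical sides can be cut into rectangles. If the pieces may also be translated and glued back together, an operation called \emph{orthogonal dissection}, the number of rectangles can often be reduced. A polygon with rational coordinates can be turned into a single rectangle in this way. For irrational coordinates there is an algebraic obstruction, which goes back to Dehn's work on tiling rectangles by rectangles~\cite{Dehn}. In modern terms, a rectangle of height $h$ and width $w$ is assigned the tensor $h\otimes w$, and the sum of these tensors, the \emph{Dehn invariant}, is unchanged by dissection. The rank of this sum is therefore a lower bound on the number of rectangles.

Eppstein~\cite{Epp} proved that this bound is always attained, and that rectangles attaining it can be constructed in polynomial time. The difficulty is one of signs: a shortest expression for the invariant may have terms of negative area, which do not describe rectangles. His proof overcomes this in two stages. A \emph{realizability} lemma builds $r$ rectangles with any prescribed invariant of rank $r$ and positive area. It uses rational approximation to give all terms nearly the same height, and then carves the negative terms out of the positive ones. A \emph{completeness} theorem then shows that polygons with equal invariants can be dissected into each other, by an induction on the size of a basis for the side lengths that needs a second approximation argument.

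Completeness was also proved, in every dimension, by Cornulier and Lacourte~\cite[Lemma~3.5]{CorLac}, who call the invariant the tensor volume. It can be derived as well from the lemma that finitely many positive reals are always nonnegative integer combinations of rationally independent positive reals (see Filmus~\cite{Fil}). However, completeness does not supply the optimal rectangles, and we know of no earlier proof of the rank formula that avoids realizability.

\subsection{New results}

We reprove Eppstein's rank formula and algorithmic theorem~\cite[Theorems 9 and 10]{Epp} in full (Theorems~\ref{thm:rank} and~\ref{thm:algorithm}), using neither realizability nor completeness. We start from any subdivision into rectangles and improve it by actual dissections, so that negative areas never arise. A rational dependence among the widths, or among the heights, tells us how to move strips between the rectangles so that one of them is used up (Lemma~\ref{lem:strips}). When no dependence remains, the Dehn invariant is represented by an identity matrix, and its rank is the number of rectangles. The algorithm repeats this step. Besides rational arithmetic it only compares lengths, whereas the original algorithm also compares areas and finds rational approximations.

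The arithmetic of the step is classical. Subtracting a multiple of a linear dependence until some coefficient first reaches zero is the usual proof of Carath\'eodory's theorem~\cite{Car}, and is the ratio test of the simplex method~\cite{Sch}. Dividing a dependence into positive and negative parts, and redistributing their common sum, is familiar from the theory of dimension groups~\cite[Lemma~3]{Han}. Eppstein's completeness proof also cuts strips from rows of rectangles, there in order to isolate a basis element. Our contribution is the observation that Carath\'eodory's step, with heights as the coefficients, can be carried out as a dissection, and that this alone gives the rank formula.

Although we do not need completeness or realizability, Section~\ref{sec:complete} recovers each of them in a few lines.

\section{Model of computation}
\label{sec:model}

Throughout, rectangles are axis-parallel and have positive height and width. A list of real numbers is \emph{independent} if it is linearly independent over $\Q$, and \emph{dependent} otherwise. In particular, a list with a repeated entry is dependent.

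\begin{definition}
An \emph{orthogonal polygon} is a union of finitely many rectangles; it may have holes or be disconnected. A \emph{subdivision} expresses it as a finite union of rectangles with disjoint interiors. It can be \emph{dissected} into another orthogonal polygon if the rectangles of one of its subdivisions can be translated to form a subdivision of the other.
\end{definition}

Allowing arbitrary orthogonal polygons as pieces would give the same notion, because they can be cut further into rectangles. Dissections can be reversed, and they can be composed by overlaying the two subdivisions of the intermediate polygon. We regard a finite family of rectangles as a polygon by placing its members disjointly, in any positions.

For the algorithms we follow~\cite{Epp}. The $x$-coordinates of the vertices are given by their rational coefficients over an independent list of reals, the \emph{$x$-basis}, and the $y$-coordinates are given in the same way over a \emph{$y$-basis}. As usual, boundary edges are directed so that the interior is on their left. A rational arithmetic operation has unit cost. So does a \emph{comparison}, which determines the sign of a rational combination of the elements of one basis. We will not use the other primitives allowed in~\cite{Epp}.

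\section{The Dehn invariant and its rank}

The facts in this section are standard; compare~\cite{Epp,CorLac}.

\begin{definition}
If an orthogonal polygon $P$ is subdivided into rectangles with heights $h_i$ and widths $w_i$, its \emph{Dehn invariant} is
\[
\dehn(P)=\sum_i h_i\otimes w_i\in\R\otimes_{\Q}\R.
\]
The \emph{rank} of a tensor is the least number of terms $u\otimes v$, with $u$ and $v$ real numbers of either sign, that sum to it.
\end{definition}

\begin{lemma}
\label{lem:invariant}
The tensor $\dehn(P)$ is the same for all subdivisions of $P$, and is preserved by dissection.
\end{lemma}

\begin{proof}
Given two subdivisions, form a grid by extending all sides of their rectangles to lines. By bilinearity, the tensor of each rectangle is the sum of the tensors of the grid cells within it. Thus both subdivisions give the sum over all cells in $P$. Two polygons related by a dissection have subdivisions with the same heights and widths, and hence the same invariant.
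\end{proof}

\begin{lemma}
\label{lem:matrix}
Let $D=\sum_{j,k}M_{jk}\,y_j\otimes x_k$, where $M$ is a rational matrix and each of the lists $(y_j)$ and $(x_k)$ is independent. Then $\rank D=\rank M$.
\end{lemma}

\begin{proof}
An expression for $M$ as a sum of $r$ outer products of rational vectors gives an $r$-term expression for $D$. Conversely, given an $r$-term expression for $D$, project its first factors $\Q$-linearly onto the span of the $y_j$, and its second factors onto the span of the $x_k$. This fixes $D$, and taking coordinates expresses $M$ as a sum of $r$ outer products.
\end{proof}

\section{Eliminating a rectangle}

The following construction, shown in Figure~\ref{fig:strips}, is the only one needed for the main results.

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=1.1,
  stay/.style={fill=black!10},
  one/.style={fill=yellow!60},
  two/.style={fill=blue!30}]
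% before
\draw[stay] (0,0) rectangle (1,0.732);
\draw[one] (0,0.732) rectangle (1,1.232);
\draw[one] (0,1.232) rectangle (1,1.732);
\draw[two] (1.2,0) rectangle (2.614,0.5);
\draw[stay] (2.814,0) rectangle (4.521,1);
\node[below] at (0.5,0) {$w_1$};
\node[below] at (1.907,0) {$w_2$};
\node[below] at (3.668,0) {$w_3$};
\draw[->,thick] (4.8,0.9) -- (5.4,0.9);
% ribbon
\draw[stay] (5.7,0) rectangle (6.7,0.732);
\draw[stay] (7.407,0) rectangle (9.114,1);
\draw[one] (5.7,1.5) rectangle (6.7,2);
\draw[one] (6.7,1.5) rectangle (7.7,2);
\draw[two] (7.7,1.5) rectangle (9.114,2);
\draw[red,thick,dashed] (7.407,1.25) -- (7.407,2.25);
\node[left] at (5.7,1.75) {$t$};
\node[below] at (6.2,0) {$w_1$};
\node[below] at (8.26,0) {$w_3$};
\draw[->,thick] (9.4,0.9) -- (10,0.9);
% after
\draw[stay] (10.3,0) rectangle (11.3,0.732);
\draw[stay] (11.5,0) rectangle (13.207,1);
\draw[one] (11.5,1) rectangle (12.5,1.5);
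\draw[one] (12.5,1) rectangle (13.207,1.5);
\draw[one] (11.5,1.5) rectangle (11.793,2);
\draw[two] (11.793,1.5) rectangle (13.207,2);
\node[below] at (10.8,0) {$w_1$};
\node[below] at (12.354,0) {$w_3$};
\end{tikzpicture}
\caption{Lemma~\ref{lem:strips} applied to widths $1,\sqrt2,1+\sqrt2/2$ and heights $\sqrt3,1/2,1$. The dependence is $2w_1+w_2-2w_3=0$, and $t=1/2$. Three strips are joined into a ribbon, which is recut into two strips of width $w_3$. The second rectangle disappears.}
\label{fig:strips}
\end{figure}

\begin{lemma}
\label{lem:strips}
A family of rectangles whose widths are dependent, or whose heights are dependent, can be dissected into fewer rectangles.
\end{lemma}

\begin{proof}
Let rectangle $i$ have height $h_i$ and width $w_i$. By symmetry, suppose that $\sum a_iw_i=0$ for integers $a_i$ that are not all zero. Because widths are positive, some $a_i$ is positive. Set
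\[
t=\min\{h_i/a_i \mid a_i>0\}.
\]
From the top of each rectangle with $a_i>0$, cut $a_i$ strips of height $t$ and width $w_i$; there is room for them because $a_it\le h_i$. Laid end to end, all these strips form a ribbon of height $t$ and length
\[
\sum_{a_i>0}a_iw_i=\sum_{a_i<0}|a_i|\,w_i.
\]
We can therefore recut the ribbon, with nothing left over, into $|a_i|$ strips of width $w_i$ for each $i$ with $a_i<0$. Stack these on top of rectangle $i$. Now every rectangle has its original width and has height $h_i-ta_i\ge0$. For an index attaining the minimum that defines $t$, this height is zero, and the rectangle is gone.
\end{proof}

\section{Dissection into the fewest rectangles}

Both parts of Eppstein's main result now follow.

\begin{theorem}[Eppstein]
\label{thm:rank}
For every orthogonal polygon $P$, the least number of rectangles into which $P$ can be dissected is $\rank\dehn(P)$.
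\end{theorem}

\begin{proof}
Subdivide $P$ into rectangles, and apply Lemma~\ref{lem:strips} for as long as possible. Each application removes a rectangle, so we reach a dissection into some number $r$ of rectangles with independent heights $h_i$ and independent widths $w_i$. By Lemma~\ref{lem:invariant}, $\dehn(P)=\sum_{i=1}^r h_i\otimes w_i$. Its matrix over these two lists is the $r\times r$ identity, so $\rank\dehn(P)=r$ by Lemma~\ref{lem:matrix}. No dissection has fewer rectangles, since it would express $\dehn(P)$ with fewer terms than its rank.
\end{proof}

\begin{theorem}[Eppstein]
\label{thm:algorithm}
Given $P$ as in Section~\ref{sec:model}, this least number can be computed with polynomially many rational arithmetic operations. An optimal family of rectangles can be constructed with polynomially many rational arithmetic operations and comparisons.\footnote{The introduction of~\cite{Epp} speaks of time proportional to the input size. The bound stated and proved there, in Theorem~10, is the polynomial one given here.}
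\end{theorem}

\begin{proof}
To find the number without comparisons, use the formula
\[
\dehn(P)=\sum y\otimes(x-x'),
\]
where the sum is over the horizontal boundary edges, each directed from $(x,y)$ to $(x',y)$. The formula holds for a rectangle. It follows for $P$ by adding over the cells of a grid subdivision, because shared edges cancel. Expanding it over the two given bases yields a rational matrix. By Lemma~\ref{lem:matrix} and Theorem~\ref{thm:rank}, the answer is the rank of this matrix, which Gaussian elimination finds.

To find the rectangles, sort the coordinates of the $n$ vertices and form the grid of axis-parallel lines through them. Keep the cells inside $P$, namely those with an odd number of boundary edges directly to their left. These are fewer than $n^2$ rectangles, so the process in the proof of Theorem~\ref{thm:rank} takes fewer than $n^2$ steps. In each step we find a dependence $(a_i)$ among the widths by Gaussian elimination on their coefficient vectors, find $t$ by comparisons, replace each $h_i$ by $h_i-ta_i$, and discard rectangles of height zero; or we do the same with heights and widths exchanged. Multiplying $(a_i)$ by a positive rational does not change the products $ta_i$, so there is no need to clear denominators or to list individual strips. Heights remain in the span of the $y$-basis and widths in the span of the $x$-basis, so all of these operations are available in the model.
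\end{proof}

Like the original theorem, this counts arithmetic operations without regard to the size of the numbers. We add that, if the steps are suitably ordered, the numbers stay small.

\begin{observation}
If the construction uses dependences among widths whenever there are any, then all of its rational numbers have bit length polynomial in that of the input.
\end{observation}

\begin{proof}
A step that uses a dependence $(a_i)$ among heights, with minimizing index $p$, changes the widths to $w_i-(a_i/a_p)w_p$ for $i\ne p$. These are independent if the old widths were. So there are only two phases, one for widths and then one for heights, and by symmetry it suffices to bound the growth in the first.

In that phase the surviving widths never change. Gaussian elimination runs in polynomial bit complexity~\cite{Edm,Sch}, so the successive dependences $a^{(1)},a^{(2)},\dots$, padded with zeros at discarded rectangles, have polynomial bit length. After $k$ steps the vector of heights is $h-\sum_{j\le k}t_ja^{(j)}$, where $h$ is the initial vector. It vanishes at the minimizing indices $p_1,\dots,p_k$ of these steps. This is a nonsingular triangular system for $t_1,\dots,t_k$, because $a^{(j)}_{p_i}=0$ for $j>i$ and $a^{(i)}_{p_i}>0$. By Cramer's rule the coefficients of the $t_j$ over the $y$-basis, and hence those of the heights, have polynomial bit length.
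\end{proof}

\section{Completeness and realizability}
\label{sec:complete}

The two ingredients of the original proof have other uses in~\cite{Epp}, notably for dissections with rotation. Nothing above depends on them, but both are now easy to obtain. For completeness, we move strips in two polygons at once.

\begin{theorem}[{\cite[Theorem~8]{Epp}}]
Orthogonal polygons with equal Dehn invariants can be dissected into each other.
\end{theorem}

\begin{proof}
Subdivide the polygons into families of rectangles indexed by disjoint sets $I$ and $J$. We use induction on $|I|+|J|$, the case of two empty families being trivial. Otherwise, since $\sum_{I}h_i\otimes w_i-\sum_{J}h_i\otimes w_i=0$ and the heights are nonzero, the combined list of widths is dependent. Thus there are integers $a_i$, not all zero, and a number $L$ with
\[
\sum_{i\in I}a_iw_i=\sum_{i\in J}a_iw_i=L.
\]
Negating them if necessary, assume that $L\ge0$; then some $a_i$ is positive. Let $t$ be the least ratio $h_i/a_i$ with $a_i>0$, over both families. Using this $t$, move strips within each family as in Lemma~\ref{lem:strips}. In each family a length $L$ of ribbon, possibly zero, is left over. Match these two identical leftovers with each other. The remaining families have equal invariants, each reduced by $t\otimes L$, and have fewer rectangles in total, so the induction hypothesis applies to them.
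\end{proof}

For realizability, Theorem~\ref{thm:rank} takes care of the number of rectangles, so a crude packing argument is enough.

\begin{corollary}[{\cite[Lemma~7]{Epp}}]
\label{cor:realize}
Every tensor $D=\sum u_i\otimes v_i$ whose area $\sum u_iv_i$ is positive is the Dehn invariant of a family of $\rank D$ rectangles.
\end{corollary}

\begin{proof}
Grouping terms by the sign of $u_iv_i$ gives $D=\dehn(A)-\dehn(B)$, for families of rectangles $A$ and $B$ with $A$ of larger area. For small enough $\varepsilon$, more squares of side $\varepsilon$ can be packed into $A$ than are needed to cover the rectangles of $B$ by square grids, since these two counts, multiplied by $\varepsilon^2$, tend to the two areas. Cut $B$ along the grids, translate the pieces into distinct squares in $A$, and remove them from $A$. What remains has invariant $D$. Apply Theorem~\ref{thm:rank} to it.
\end{proof}

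\section{Conclusions}

We have seen that a family of rectangles is optimal under orthogonal dissection exactly when its heights are independent and its widths are independent. Any other family can be improved by moving strips, and every maximal sequence of these improvements ends at an optimum.

The proof of Theorem~\ref{thm:rank} makes no use of approximation, and applies unchanged to coordinates in any ordered field. Realizability fails in that generality, so it is not implicit in our argument. For instance, if $\omega$ is a field element larger than every integer, then $1\otimes1-\omega\otimes\omega^{-2}$ has positive area. If it were the invariant of a polygon, it would be that of two rectangles with independent widths, whose heights would then lie in the rational span of $1$ and $\omega$. Positive heights in this span have nonnegative coefficients of $\omega$. Extracting that coefficient from the first factor would express $-\omega^{-2}$ as a nonnegative combination of widths, which is impossible.

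We have not addressed the questions in~\cite{Epp} about exact minimization when pieces may be rotated, or about dissection into squares. It would be interesting to know whether a small set of local moves can reach an optimum for those problems as well.

\end{document}
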